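\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Lrel}{\mathrel{\mathcal{L}}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Convolution and Iteration without M\"obius Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  By a theorem of Dongol, Hayes and Struth, the functions from a partial
  semigroup into a quantale form a quantale under convolution. For target
  algebras with a star but without infinite suprema, the best general lifting
  results so far impose a M\"obius condition on the source, which excludes
  non-trivial groups and idempotents. We remove this condition. For Kleene
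  algebras we determine exactly which pairs of a catoid and a dioid lift. For
  Conway semirings, where no induction axiom is available, we prove a lifting
  theorem that covers every partial monoid or category in which each element
  has finitely many splittings, as well as the M\"obius case. A catoid with
  ten elements shows that Conway semirings, unlike Kleene algebras, do not
  lift along all finite catoids.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many models in computing consist of functions from a source algebra $C$ of
words, intervals or resources into a target algebra $K$ of truth values or
weights. Such \emph{power series} are multiplied by \emph{convolution},
\begin{equation*}
  (f\cdot g)(x)=\sum_{x\in yz} f(y)\,g(z),
\end{equation*}
where $x\in yz$ means that $x$ can be split into $y$ and $z$. A
\emph{lifting theorem} states that the function space $K^C$ inherits the
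structure of $K$.

The main theorem of Dongol, Hayes and Struth~\cite[Theorem~1]{DHS14} lifts
quantales along partial semigroups. It was later extended to multi-valued
products, that is, to relational semigroups and catoids~\cite{DHS21,FJSZ}.
Completeness of the target serves two purposes in these results. It provides
the sums in convolutions, and it provides the star $f^*=\sum_n f^n$ from which
the loop rules of Hoare logics are derived. If each element has only finitely
many splittings, then the first purpose disappears. The second one remains,
and the question is whether a star on $K$ suffices to obtain one on $K^C$.

For matrices and for power series over free monoids this is
classical~\cite{Conway,BE,Kozen}. Cranch, Doherty and Struth~\cite{CDS} lift
Kleene algebras along graded relational monoids. The most general results we
know are due to Cranch, Struth and Wagemaker~\cite{CSW}, who lift Kleene
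algebras and Conway semirings along \emph{M\"obius catoids}. In these, every
element is a product of non-units in only finitely many ways, and the star is
defined by recursion on length. The recursion breaks down in the presence of a
non-trivial group or an idempotent that is not a unit. As its authors point
out, it does not cover matrices either.

The contributions of this article are as follows. We write $d(x)$ for the
number of splittings of $x$.
\begin{itemize}
\item For an arbitrary catoid $C$ and dioid $K$, we show that $K^C$ is a
  Kleene algebra if and only if $K$ is a Kleene algebra and has distributive
  suprema of size $d(x)$ whenever $d(x)$ is infinite
  (Theorem~\ref{thm:kleene}). The quantale, matrix and M\"obius liftings are
  special cases. For Kleene algebras no further weakening of the hypotheses is
  possible.
\item We show that Conway semirings lift along all partial monoids and
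  categories in which every $d(x)$ is finite. More generally they lift along
  catoids of \emph{bounded branching}, which include the M\"obius catoids
  (Theorem~\ref{thm:conway}).
\item We construct a catoid with ten elements and an idempotent Conway
  semiring $K$ whose star has no extension to a Conway star on $K^C$
  (Theorem~\ref{thm:counter}). A restriction on the source is therefore
  unavoidable for Conway semirings.
\end{itemize}

The second result requires most of the work. For Kleene algebras, the star can
be read off from the regular representation of $K^C$ by matrices. For Conway
semirings this formula fails already for a monoid with three elements, because
the Conway identities are sensitive to the lengths of cycles in automata. We
replace the regular representation by automata whose cycles have exactly the
lengths prescribed by the source. Two known ideas are used for this: the
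invariance of Conway stars under aperiodic simulations~\cite{Krob,BEs}, and the
Rhodes expansion of a finite monoid~\cite{Tilson,Birget}. We prove the versions
that we need.

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:kleene} treats
Kleene algebras. Section~\ref{sec:covers} prepares the lifting of Conway
semirings, which is carried out for partial monoids in
Section~\ref{sec:monoids} and for catoids in Section~\ref{sec:branching}.
Section~\ref{sec:examples} gives examples, Section~\ref{sec:counter} gives
counterexamples and Section~\ref{sec:conclusion} concludes.

\section{Algebraic Preliminaries}\label{sec:prelim}

\paragraph{Catoids.}
A \emph{catoid}~\cite{FJSZ}, or relational monoid, is a set $C$ with a product
that assigns a subset $xy\subseteq C$ to all $x,y\in C$, and with a set
$E\subseteq C$ of \emph{units}. With the product extended to subsets, it
satisfies $(xy)z=x(yz)$ and $Ex=\{x\}=xE$. It follows that $ee=\{e\}$ and
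$ee'=\emptyset$ for distinct units $e,e'$. All our catoids are non-empty.

A catoid is \emph{functional} if $|xy|\le 1$ for all $x,y$. Small categories
are examples. A \emph{partial monoid} $M$ is a functional catoid with a single
unit $1$. Writing $\bot$ for empty products turns it into a monoid
$M_\bot=M\cup\{\bot\}$ in which $\bot$ is absorbing.

Let $D(x)=\{(y,z)\mid x\in yz\}$ and $d(x)=|D(x)|$. A catoid is \emph{finitely
$2$-decomposable} if each $d(x)$ is finite. It is \emph{M\"obius} if for each
$x$ there are only finitely many lists $x_1,\dots,x_n$ of non-units with
$x\in x_1\cdots x_n$.

We call $y$ a \emph{factor} of $x$ if $x\in uyv$ for some $u,v$. A non-empty
set $F\subseteq C$ is \emph{closed} if it contains all factors of its elements.
It is then a catoid with product $xy\cap F$ and units $E\cap F$. In a finitely
$2$-decomposable catoid each element has finitely many factors, so $C$ is the
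directed union of its finite closed subsets.

\paragraph{Semirings.}
Semirings are unital. A \emph{dioid} is a semiring with idempotent addition,
ordered by $a\le b\Leftrightarrow a+b=b$. For an infinite cardinal $\kappa$, a
dioid is \emph{$\kappa$-complete} if all subsets of size at most $\kappa$ have
suprema and multiplication distributes over these on both sides. The unital
quantales are the dioids that are $\kappa$-complete for all $\kappa$.

A \emph{Kleene algebra} is a dioid with a star such that
\begin{equation*}
  1+aa^*\le a^*,\qquad 1+a^*a\le a^*,\qquad
  c+ab\le b\Rightarrow a^*c\le b,\qquad c+ba\le b\Rightarrow ca^*\le b.
\end{equation*}
A dioid admits at most one such star. Every $\aleph_0$-complete dioid is a
Kleene algebra with $a^*=\sum_n a^n$. In a Kleene algebra, $ab=ba$ implies
$a^*b=ba^*$.

A \emph{Conway semiring} is a semiring with a star that satisfies the
\emph{sum star} and \emph{product star} identities
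\begin{equation*}
  (a+b)^*=(a^*b)^*a^*,\qquad (ab)^*=1+a(ba)^*b.
\end{equation*}
These imply $a^*=1+aa^*=1+a^*a$ and $a(ba)^*=(ab)^*a$. Every Kleene algebra is
a Conway semiring.

\paragraph{Matrices.}
Over a Conway semiring, square matrices indexed by finite sets carry a star
with the following properties~\cite{BE}; see also~\cite[Theorems~3.5
and~3.8]{BEK}. It does not depend on an ordering of the index set. The sum star
identity holds for square matrices, and the product star identity holds for
rectangular ones. Moreover
\begin{equation}\label{eq:tri}
  \begin{pmatrix}X&Y\\0&Z\end{pmatrix}^*=
  \begin{pmatrix}X^*&X^*YZ^*\\0&Z^*\end{pmatrix}.
\end{equation}
Over a Kleene algebra, this star makes the square matrices a Kleene
algebra~\cite{Kozen}.

\paragraph{Power series.}
We add functions in $K^C$ pointwise and multiply them by convolution, with the
sum taken over $D(x)$. Infinite sums occur only for dioids and denote suprema.
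We write $\unit$ for the indicator function of $E$ and $\delta_x$ for that of
$\{x\}$, and we put $\delta_\bot=0$. The map $a\mapsto a\unit$ embeds $K$ in
$K^C$.

If $C$ is finitely $2$-decomposable, then $K^C$ satisfies all semiring laws
except possibly associativity of convolution. Associativity holds if $K$ is a
dioid or $C$ is functional. In other cases the two bracketings may count a
triple of factors with different multiplicities.

\begin{lemma}\label{lem:glue}
  Let $C$ be finitely $2$-decomposable. Suppose that $K^F$ is a Kleene algebra
  (Conway semiring) for each finite closed $F\subseteq C$, and that the
  restriction maps between these algebras preserve the star. Then $K^C$ is a
  Kleene algebra (Conway semiring) with $f^*|_F=(f|_F)^*$.
\end{lemma}
\begin{proof}
  The formula defines $f^*$ because the finite closed sets are directed and
  cover $C$. Restriction to a closed set preserves sums, convolutions and
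  units. Hence $K^C$ embeds in the product of the $K^F$. Identities and
  implications between identities pass to products and subalgebras.
\end{proof}

\section{Power Series Kleene Algebras}\label{sec:kleene}

We first treat the semiring structure by the argument of~\cite{DHS14,DHS21},
keeping track of the suprema that it needs.

\begin{lemma}\label{lem:dioid}
  Let $C$ be a catoid and $K$ a dioid that is $d(x)$-complete whenever $d(x)$
  is infinite. Then $K^C$ is a dioid, and it is $\kappa$-complete whenever $K$
  is.
\end{lemma}
\begin{proof}
  All convolutions exist, and the laws for $0$ and $\unit$ are immediate. An
  iterated supremum is the supremum of the union of the sets involved. By
  distributivity, $((f\cdot g)\cdot h)(x)$ and $(f\cdot(g\cdot h))(x)$ are
  therefore both the supremum of $\{f(u)g(v)h(w)\mid x\in uvw\}$. Likewise,
  for a finite family $(g_i)$, or a family of size at most $\kappa$ if $K$ is
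  $\kappa$-complete, both $(f\cdot\sum_i g_i)(x)$ and $\sum_i(f\cdot g_i)(x)$
  are the supremum of all $f(y)g_i(z)$ with $x\in yz$. The other
  distributivity law is symmetric.
\end{proof}

For a finite catoid, regard power series as row vectors. Multiplication by $f$
on the right is then given by the matrix
\begin{equation*}
  R_f(y,x)=\sum_{z:\,x\in yz}f(z),\qquad\text{that is,}\qquad g\cdot f=gR_f.
\end{equation*}

\begin{lemma}\label{lem:finite}
  If $C$ is a finite catoid and $K$ a Kleene algebra, then $K^C$ is a Kleene
  algebra with $f^*=\unit R_f^*$.
\end{lemma}
\begin{proof}
  The map $f\mapsto R_f$ is a dioid morphism by Lemma~\ref{lem:dioid}. It is
  injective because $\unit R_f=f$. It thus suffices to show $R_{f^*}=R_f^*$.

  Let $L_y(z,x)$ be $1$ if $x\in yz$ and $0$ otherwise, so that
  $\delta_y\cdot h=hL_y$ for all $h$. Associativity gives
  $\delta_y\cdot(h\cdot f)=(\delta_y\cdot h)\cdot f$, whence $R_fL_y=L_yR_f$.
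  Since matrices form a Kleene algebra, $R_f^*L_y=L_yR_f^*$. Therefore
  \begin{equation*}
    \delta_yR_{f^*}=\delta_y\cdot f^*=\unit R_f^*L_y=\unit L_yR_f^*
    =\delta_yR_f^*.
  \end{equation*}
  So $R_{f^*}$ and $R_f^*$ have the same rows.
\end{proof}

\begin{theorem}\label{thm:kleene}
  For every catoid $C$ and dioid $K$, the following are equivalent.
  \begin{enumerate}
  \item All convolutions in $K^C$ exist and $K^C$ is a Kleene algebra.
  \item $K$ is a Kleene algebra, and it is $d(x)$-complete for each $x\in C$
    with $d(x)$ infinite.
  \end{enumerate}
  In this case $K^C$ is $\kappa$-complete whenever $K$ is.
\end{theorem}
\begin{proof}
  Assume (b). Lemma~\ref{lem:dioid} shows that $K^C$ is a dioid and proves the
  last claim. If some $d(x)$ is infinite, then $K$ and $K^C$ are
  $\aleph_0$-complete, and $K^C$ is a Kleene algebra.

  Otherwise $C$ is finitely $2$-decomposable. Let $F\subseteq F'$ be finite
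  closed sets and $f\in K^{F'}$. Then $R_f(y,x)=0$ for $x\in F$ and
  $y\in F'\setminus F$, and the $F\times F$ block of $R_f$ is $R_{f|_F}$.
  By~\eqref{eq:tri}, the stars of Lemma~\ref{lem:finite} satisfy
  $f^*|_F=(f|_F)^*$. Now Lemma~\ref{lem:glue} gives (a).

  Assume (a). Fix $e\in E$ and put $a^*=(a\unit)^*(e)$. We have
  $(a\unit\cdot f)(x)=af(x)$ and $(f\cdot a\unit)(x)=f(x)a$. Evaluating the
  unfold laws for $a\unit$ at $e$ therefore gives those for $a$. If
  $c+ab\le b$, then $(a\unit)^*\cdot c\unit\le b\unit$, and evaluating at $e$
  gives $a^*c\le b$. The other induction law is symmetric. So $K$ is a Kleene
  algebra.

  Let $d(x)$ be infinite and let $A\subseteq K$ be non-empty with
  $|A|\le d(x)$. One of the two projections of $D(x)$ has size $d(x)$; by
  symmetry suppose it is the first. Choose $f$ that maps this projection onto
  $A$, and let $g$ be constantly $1$. Then $(f\cdot g)(x)=\sum A$, so this
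  supremum exists. Evaluating
  $(b\unit\cdot f)\cdot g=b\unit\cdot(f\cdot g)$ and
  $f\cdot(g\cdot b\unit)=(f\cdot g)\cdot b\unit$ at $x$ gives
  $\sum bA=b\sum A$ and $\sum Ab=(\sum A)b$.
\end{proof}

The lifting of unital quantales is the case where $K$ is $\kappa$-complete for
all $\kappa$. The non-unital version in~\cite{DHS14} follows by adjoining units
to the semigroup and the quantale, and restricting to the original functions.
At the other extreme we obtain the following statement, which~\cite{CSW} proves
for M\"obius catoids.

\begin{corollary}\label{cor:kleene}
  A catoid $C$ is finitely $2$-decomposable if and only if $K^C$ is a Kleene
  algebra for every Kleene algebra $K$.
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{thm:kleene}. For the converse direction, note that the
  regular languages over a non-empty alphabet are not $\aleph_0$-complete.
\end{proof}

\section{Aperiodic Covers}\label{sec:covers}

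In this section and the next two, $K$ is a Conway semiring. Commutation with a
matrix then need not pass to the star, so the proof of Lemma~\ref{lem:finite}
is not available. This section provides a substitute. Its results are known in
substance from the work of Krob~\cite{Krob} and of Bern\'atsky and
\'Esik~\cite{BEs}. The first induction resembles Wilke's for counter-free
automata~\cite{Wilke}.

Transformations act on the right, and $[t]$ denotes the $0$-$1$ matrix of a
transformation $t$. Such matrices commute with scalars, and $[t][u]=[tu]$.

\begin{lemma}\label{lem:aperiodic}
  Let $T$ be a monoid of transformations of a finite set $P$, none of which
  has a cycle of length greater than one. Let $X=\sum_{i=1}^n k_i[t_i]$ with
  $k_i\in K$ and $t_i\in T$. Then $X^*=\sum_j l_j[u_j]$ for finitely many
  $l_j\in K$ and $u_j\in T$ with $\sum_j l_j=(\sum_i k_i)^*$.
\end{lemma}
\begin{proof}
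  We use induction on $(|P|,n)$ in lexicographic order. If every $t_i$ is the
  identity, then $X^*=(\sum_i k_i)^*[\mathrm{id}]$ by~\eqref{eq:tri}.
  Otherwise suppose $t_n\neq\mathrm{id}$. Then $t_n$ is not a permutation, so
  $P'=Pt_n$ is a proper subset of $P$.

  Put $Y=\sum_{i<n}k_i[t_i]$ and $y=\sum_{i<n}k_i$. By induction, $Y^*$ is a
  combination of elements of $T$ with coefficient sum $y^*$. Hence
  \begin{equation*}
    Z=Y^*k_n[t_n]=\sum_i c_i[v_i],\qquad\text{where } v_i\in T,\quad
    Pv_i\subseteq P',\quad c=\sum_i c_i=y^*k_n.
  \end{equation*}
  Write $Z=UJ$, where $U$ is the $P\times P'$ submatrix of $Z$ and $J$ is the
  matrix of the inclusion $P'\to P$. Then $JU=\sum_i c_i[v_i|_{P'}]$. Apply
  the induction hypothesis to the restrictions of those elements of $T$ that
  preserve $P'$. It gives $(JU)^*=\sum_j d_j[w_j|_{P'}]$ with $w_j\in T$ and
  $\sum_j d_j=c^*$. Thus
  \begin{equation*}
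    Z^*=I+U(JU)^*J=[\mathrm{id}]+\sum_{i,j}c_id_j[v_iw_j],
  \end{equation*}
  with coefficient sum $1+cc^*=c^*$. Finally $X^*=Z^*Y^*$ is a combination
  with coefficient sum $(y^*k_n)^*y^*=(y+k_n)^*$.
\end{proof}

Let a finite alphabet $\Sigma$, with weights $k_a\in K$ for $a\in\Sigma$, act
on a finite set $Q$ by partial maps. Its \emph{transition matrix} is
$A_Q(q,q')=\sum_{a:\,qa=q'}k_a$. We say that $q$ \emph{lies on a cycle} of the
word $w$ if $qw^n=q$ for some $n\ge1$.

\begin{lemma}\label{lem:cover}
  Let $\Sigma$ act partially on finite sets $P$ and $Q$. Let $h:P\to Q$, with
  $0$-$1$ matrix $H$, satisfy the following conditions.
  \begin{enumerate}
  \item $h(pa)=h(p)a$, each side being defined if the other one is.
  \item If $p$ lies on a cycle of $w$ and $h(p)w=h(p)$, then $pw=p$.
  \end{enumerate}
  Then $A_P^*H=HA_Q^*$.
\end{lemma}
\begin{proof}
  Whenever $qw$ is defined, let $\langle q,w\rangle$ be the following pair of
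  $0$-$1$ matrices. The first, indexed by $P$, has a $1$ at $(p,pw)$ for each
  $p\in h^{-1}(q)$. The second, indexed by $Q$, has a single $1$ at $(q,qw)$.
  We say that this pair \emph{ends} in $qw$. The product
  $\langle q,w\rangle\langle q',w'\rangle$ is $\langle q,ww'\rangle$ if
  $qw=q'$, and $0$ otherwise.

  The $K$-linear combinations of these pairs therefore form a subsemiring
  $\mathcal{A}$ of $K^{P\times P}\times K^{Q\times Q}$. Its unit is
  $\sum_q e_q$, where $e_q=\langle q,\varepsilon\rangle$. It contains
  $(A_P,A_Q)$, and every $(X,Y)\in\mathcal{A}$ satisfies $XH=HY$. It suffices
  to show that $\mathcal{A}$ is closed under the componentwise star.

  First fix $q$ and let $x$ be a combination of pairs $\langle q,w\rangle$
  with $qw=q$. By (b), the words fixing $q$ act on $h^{-1}(q)$ without cycles
  of length greater than one. Lemma~\ref{lem:aperiodic} and~\eqref{eq:tri}
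  then give words $u_j$ fixing $q$ such that
  \begin{equation*}
    x^*=\sum_j l_j\langle q,u_j\rangle+\sum_{q'\neq q}e_{q'}\in\mathcal{A}.
  \end{equation*}

  For a general combination $x$ we use induction on the number of states in
  which its terms end. If there are none, then $x^*=0^*=1$. Otherwise write
  $x=y+z$, where $z$ collects the terms ending in one such state $q$. By
  induction $y^*\in\mathcal{A}$. All terms of $z'=y^*z$ end in $q$. Hence
  $z'=z'e_q$, and $e_qz'$ is of the first kind. So
  $(z')^*=1+z'(e_qz')^*e_q$ and $x^*=(z')^*y^*$ belong to $\mathcal{A}$.
\end{proof}

\section{Power Series Conway Semirings}\label{sec:monoids}

We now construct a star on $K^M$ for a partial monoid $M$. Until
Proposition~\ref{prop:monoid}, $M$ is finite.

A \emph{presentation} of $f\in K^M$ is a finite alphabet $\Sigma$ with weights
$k_a\in K$ and a morphism $\varphi:\Sigma^*\to M_\bot$ such that
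$f=\sum_a k_a\delta_{\varphi(a)}$. An \emph{automaton} for it is a finite set
$Q$ with a total action of $\Sigma$, an initial state $i$ and an output map
$\lambda:Q\to M_\bot$ such that
\begin{equation*}
  \lambda(i)=1,\qquad \lambda(qa)=\lambda(q)\varphi(a).
\end{equation*}
Its \emph{behaviour} is the power series
\begin{equation*}
  \sum_{q\in Q}A_Q^*(i,q)\,\delta_{\lambda(q)}.
\end{equation*}
A state $q$ is \emph{live} if $\lambda(q)\neq\bot$. No transition leads from a
non-live state to a live one. By~\eqref{eq:tri}, the behaviour can therefore be
computed from the partial action on the live states.

Call $m\in M_\bot$ \emph{aperiodic} if $m^{n+1}=m^n$ for some $n$. An automaton
is \emph{tight} if, whenever a live state $q$ lies on a cycle of a word $w$,
\begin{equation}\label{eq:tight}
  qw=q\quad\Longleftrightarrow\quad \varphi(w)\text{ is aperiodic}.
\end{equation}
For the empty word this always holds.

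Condition~\eqref{eq:tight} is invariant under rotation. Indeed, let $q$ be live
and lie on a cycle of $uv$. Then $qu$ is live and lies on a cycle of $vu$. It
is fixed by $vu$ if and only if $q$ is fixed by $uv$, since $uv$ permutes the
cycle of $q$. Moreover, $mm'$ is aperiodic if and only if $m'm$ is, since
$(mm')^{n+1}=m(m'm)^nm'$.

The action of $M_\bot$ on itself is usually not tight, because an element may
be fixed by one that is not aperiodic. The Rhodes
expansion~\cite{Tilson,Birget} repairs this. The use of expansions to control
stabilisers is familiar in semigroup theory; see, for instance,~\cite{LPW}.

\begin{lemma}\label{lem:exist}
  Every presentation has a tight automaton.
\end{lemma}
\begin{proof}
  Put $N=M_\bot$ and write $r\Lrel r'$ if $Nr=Nr'$. This equivalence is
  preserved by multiplication on the right. The states are the lists
  $(r_0,\dots,r_j)$ with $Nr_0\subsetneq\dots\subsetneq Nr_j=N$. The initial
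  state is $(1)$ and the output is $r_0$. Let $\red$ delete from a list every
  entry that is $\mathcal{L}$-equivalent to an earlier one, and define
  \begin{equation*}
    (r_0,\dots,r_j)a=\red(r_0\varphi(a),\dots,r_j\varphi(a),1).
  \end{equation*}
  Equivalent entries stay equivalent under right multiplication, so deletions
  can be postponed. For $q=(r_0,\dots,r_j)$ this gives
  \begin{equation*}
    qw=\red(r_0\varphi(w),\dots,r_j\varphi(w),\sigma(w)),
  \end{equation*}
  where $\sigma(w)$ lists the values under $\varphi$ of the proper suffixes of
  $w$, longest first.

  Let $q$ lie on a cycle of $w\neq\varepsilon$ and put $m=\varphi(w)$. Choose
  $n\ge1$ such that $qw^n=q$ and $e=m^n$ is idempotent. Then $m$ is aperiodic
  if and only if $em=e$. Also $em=me\Lrel e$, since $m^{n-1}me=e$.

  The list $\sigma(w^{n+1})$ consists of the elements $\varphi(v)e$, for the
  proper suffixes $v$ of $w$, followed by $\sigma(w^n)$. We have
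  $Nme\subseteq N\varphi(v)e\subseteq Ne$, so $\varphi(v)e\Lrel e$. As
  $r_j\Lrel1$, we also have $r_jem\Lrel em\Lrel e$. The entries $\varphi(v)e$
  are thus deleted in $qw^{n+1}$, and
  \begin{equation*}
    q=\red(r_0e,\dots,r_je,\sigma(w^n)),\qquad
    qw=\red(r_0em,\dots,r_jem,\sigma(w^n)).
  \end{equation*}
  So $em=e$ implies $qw=q$.

  Conversely, suppose $qw=q$. Let $l$ be least with $r_le\Lrel e$; it exists
  because $r_je\Lrel e$. Multiplying on the right by $m$ or by $m^{n-1}$ shows
  that $re\Lrel e$ if and only if $rem\Lrel em$. Hence the entry of $q$ in the
  $\mathcal{L}$-class of $e$ is $r_le$, and that of $qw$ is $r_lem$. So
  $r_le=r_lem$. Choosing $c$ with $cr_le=e$ gives $e=em$.
\end{proof}

\begin{lemma}\label{lem:invariant}
  All tight automata for all presentations of $f$ have the same behaviour.
\end{lemma}
\begin{proof}
  First let $Q$ and $Q'$ be tight automata for one presentation. Let $P$
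  consist of the pairs $(q,q')$ of live states with equal outputs. Let $a$ act
  on $P$ componentwise whenever $\lambda(q)\varphi(a)\neq\bot$. The projection
  of $P$ to the live states of $Q$ satisfies condition (a) of
  Lemma~\ref{lem:cover}. If $(q,q')$ lies on a cycle of $w$ and $qw=q$, then
  $\varphi(w)$ is aperiodic by tightness of $Q$, and $q'w=q'$ by tightness of
  $Q'$. So (b) holds too. By that lemma, the behaviour of $Q$ equals
  \begin{equation*}
    \sum_{(q,q')\in P}A_P^*((i,i'),(q,q'))\,\delta_{\lambda(q)}.
  \end{equation*}
  By symmetry, so does the behaviour of $Q'$.

  Next consider the presentation of $f$ whose letters are the $m\in M_\bot$,
  with $\varphi(m)=m$, weights $k_m=f(m)$ for $m\in M$, and $k_\bot=0$. Take a
  tight automaton for it. Given any other presentation of $f$, let each letter
  $a$ act as $\varphi(a)$ on this automaton. The result is a tight automaton
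  with the same transition matrix on live states, hence with the same
  behaviour.
\end{proof}

We define $f^*$ to be this common behaviour. To verify an identity, we may now
choose whichever tight automaton suits it. In the next two proofs, $\Sigma$ and
$\Gamma$ are disjoint presentations of $f$ and $g$.

\begin{lemma}\label{lem:product}
  $(f\cdot g)^*=\unit+f\cdot(g\cdot f)^*\cdot g$.
\end{lemma}
\begin{proof}
  The alphabet $\Sigma\times\Gamma$ presents $f\cdot g$ if $(a,b)$ has value
  $\varphi(a)\varphi(b)$ and weight $k_ak_b$. Likewise $\Gamma\times\Sigma$
  presents $g\cdot f$. Let $(Q,i,\lambda)$ be tight for the latter, with
  transition matrix $B$. We define an automaton for the former. Its states are
  a new initial state $\iota$, with output $1$, and the triples
  $(a,q,b)\in\Sigma\times Q\times\Gamma$, with output
  $\varphi(a)\lambda(q)\varphi(b)$. Its transitions are
  \begin{equation*}
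    \iota\,(a,b)=(a,i,b),\qquad (a,q,b)\,(a',b')=(a,\,q(b,a'),\,b').
  \end{equation*}

  A state on a cycle of $w=(a_1,b_1)\cdots(a_n,b_n)$, with $n\geq1$, has the
  form $(a,q,b_n)$. If it is live, then so is $q$. The word $w$ acts on states
  of this form as
  \begin{equation*}
    w'=(b_n,a_1)(b_1,a_2)\cdots(b_{n-1},a_n)
  \end{equation*}
  acts on $q$. For some $m$ we have $\varphi(w)=m\varphi(b_n)$ and
  $\varphi(w')=\varphi(b_n)m$. Tightness is therefore inherited from $Q$.

  The transition matrix factors as $UV$ through the index set $\Sigma\times Q$,
  where
  \begin{equation*}
    U(\iota,(a,i))=k_a,\qquad
    U((a,q,b),(a,q'))=\sum_{a':\,q(b,a')=q'}k_{a'},\qquad
    V((a,q),(a,q,b))=k_b,
  \end{equation*}
  and all other entries are $0$. The matrix $VU$ is block diagonal, with one
  copy of $B$ for each $a$. Row $\iota$ of $(UV)^*=I+U(VU)^*V$ thus has entry
  $1$ at $\iota$ and entry $k_aB^*(i,q)k_b$ at $(a,q,b)$. The behaviour is
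  $\unit+f\cdot(g\cdot f)^*\cdot g$.
\end{proof}

\begin{lemma}\label{lem:sum}
  $(f+g)^*=(f^*\cdot g)^*\cdot f^*$.
\end{lemma}
\begin{proof}
  Let $(Q,i,\lambda)$ be tight for $\Sigma$, with transition matrix $A$. The
  alphabet $Q\times\Gamma$ presents $f^*\cdot g$ if $(q,b)$ has value
  $\lambda(q)\varphi(b)$ and weight $A^*(i,q)k_b$. Let $(P,j,\mu)$ be tight
  for it, with transition matrix $B$. For the presentation $\Sigma\cup\Gamma$
  of $f+g$, take the states $P\times Q$, the initial state $(j,i)$, the output
  $\mu(p)\lambda(q)$ and the transitions
  \begin{equation*}
    (p,q)\,a=(p,qa)\quad(a\in\Sigma),\qquad
    (p,q)\,b=(p(q,b),\,i)\quad(b\in\Gamma).
  \end{equation*}

  Let $(p,q)$ be live and lie on a cycle of $w$. Then $p$ and $q$ are live. If
  $w\in\Sigma^*$, then~\eqref{eq:tight} follows from tightness of $Q$.
  Otherwise, after a rotation, $w=u_1b_1\cdots u_nb_n$ with $u_l\in\Sigma^*$
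  and $b_l\in\Gamma$, and so $q=i$. The word $w$ acts on the states $(p,i)$ as
  $w'=(iu_1,b_1)\cdots(iu_n,b_n)$ acts on $p$, and $\varphi(w')=\varphi(w)$.
  So~\eqref{eq:tight} follows from tightness of $P$.

  The transition matrix is $X+UV$. Here $X$ is block diagonal with one copy of
  $A$ for each $p$,
  \begin{equation*}
    U((p,q),p')=\sum_{b:\,p(q,b)=p'}k_b,\qquad V(p,(p,i))=1,
  \end{equation*}
  and the other entries of $V$ are $0$. By construction $VX^*U=B$. Hence
  \begin{equation*}
    V(X+UV)^*=V(X^*UV)^*X^*=(VX^*U)^*VX^*=B^*VX^*.
  \end{equation*}
  Row $j$ of this matrix is row $(j,i)$ of $(X+UV)^*$, and its entry at
  $(p,q)$ is $B^*(j,p)A^*(i,q)$. The behaviour is $(f^*\cdot g)^*\cdot f^*$.
\end{proof}

\begin{proposition}\label{prop:monoid}
  Let $M$ be a finitely $2$-decomposable partial monoid and $K$ a Conway
  semiring. Then $K^M$ is a Conway semiring. Moreover, let
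  $O\subseteq M\setminus\{1\}$ be a set of idempotents with $ee'=\bot$ for
  distinct $e,e'\in O$. If $f$ vanishes outside $O$, then
  \begin{equation}\label{eq:diag}
    f^*=\unit+\sum_{e\in O}f(e)f(e)^*\delta_e.
  \end{equation}
\end{proposition}
\begin{proof}
  For finite $M$, the first claim is Lemmas~\ref{lem:product}
  and~\ref{lem:sum}. For the second, present $f$ by the alphabet $O$, acting
  on $O\cup\{1,\bot\}$ by right multiplication. The state $1$ lies on no cycle
  of a non-empty word, and $e\in O$ lies only on cycles of powers of the
  letter $e$. So this automaton is tight, and~\eqref{eq:tri}
  gives~\eqref{eq:diag}.

  For general $M$, let $F\subseteq F'$ be finite closed sets. The map
  $F'_\bot\to F_\bot$ that fixes $F$ and sends everything else to $\bot$ is a
  monoid morphism. Take a tight automaton for $f\in K^{F'}$ and compose
  $\varphi$ and $\lambda$ with this morphism. This gives an automaton for
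  $f|_F$ with behaviour $f^*|_F$.

  The new automaton is tight. For if $\lambda(q)\in F$ and $q$ lies on a cycle
  of $w$, then all powers of $\varphi(w)$ are factors of $\lambda(q)$. They
  lie in $F$, so the morphism does not affect whether $\varphi(w)$ is
  aperiodic. Hence $f^*|_F=(f|_F)^*$ and Lemma~\ref{lem:glue} applies.
  Equation~\eqref{eq:diag} holds because it holds on each $F$.
\end{proof}

\section{Power Series over Catoids of Bounded Branching}\label{sec:branching}

We now allow many units and multi-valued products. Call $z\in C$
\emph{branching} if $z\in xy$ for some $x,y$ with $|xy|\ge2$. We say that $C$
has \emph{bounded branching} if for each $x$ there is a number $n(x)$ such
that, whenever $x\in x_1\cdots x_k$, fewer than $n(x)$ of the $x_i$ are
branching.

Functional catoids have no branching elements. M\"obius catoids are finitely
$2$-decomposable and have bounded branching: a branching element lies in a
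product of two non-units, so $n$ branching entries place $x$ in a product of at
least $2n$ non-units.

The proof below transports the star from a partial monoid. It treats the
branching part by the sum star identity, much as ideals are treated in the
extension theorems for Conway semirings~\cite{BE,DEK}.

\begin{theorem}\label{thm:conway}
  Let $C$ be a finitely $2$-decomposable catoid of bounded branching, and $K$
  a Conway semiring such that convolution on $K^C$ is associative. Then $K^C$
  is a Conway semiring. If $f$ vanishes outside $E$, then so does $f^*$, and
  $f^*(e)=f(e)^*$ for $e\in E$. In particular, $(a\unit)^*=a^*\unit$.
\end{theorem}
\begin{proof}
  We may assume $0\neq1$ in $K$. Let $T\subseteq K^C$ be the set of non-zero
  products $\delta_{x_1}\cdots\delta_{x_k}$ with $k\ge1$. Adjoin a new unit
  and declare zero products undefined. This gives a partial monoid
  $M=T\cup\{1\}$. The values of any $m\in T$ are sums of copies of $1$, so
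  they are central in $K$.

  \emph{For each $x$, only finitely many $m\in T$ have $m(x)\neq0$.} Write
  such an $m$ as $\delta_{x_1}\cdots\delta_{x_k}$ with $k$ minimal. Then
  $|x_ix_{i+1}|\ge2$ for all $i<k$, and $x\in x_1\cdots x_k$. Grouping the
  entries in pairs places $x$ in a product with $\lfloor k/2\rfloor$ branching
  entries. So $k$ is bounded, and each $x_i$ is one of the finitely many
  factors of $x$. This proves the claim.

  It follows that $M$ is finitely $2$-decomposable. Indeed, if $m=m'm''$ in
  $T$ and $m(x)\neq0$, then $m'(y)\neq0$ and $m''(z)\neq0$ for some
  $(y,z)\in D(x)$. So $K^M$ is a Conway semiring by
  Proposition~\ref{prop:monoid}. It also follows that
  \begin{equation*}
    \pi(g)=g(1)\unit+\sum_{m\in T}g(m)\,m
  \end{equation*}
  is a finite sum at each point. By centrality it defines a semiring morphism
  $\pi:K^M\to K^C$. The functions $g$ with $g(1)=0$ form an ideal $J$ of
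  $K^M$, and $\pi(J)=K^C$ because $T$ contains all $\delta_x$.

  \emph{For $g\in J$, the series $\pi(g^*)$ depends only on $\pi(g)$.} Let
  $C_b$ be the set of elements with a branching factor. The functions that
  vanish outside $C_b$ form an ideal $N$ of $K^C$, and any product of $n(x)$
  members of $N$ vanishes at $x$. By the minimal representations above, each
  $m\in T$ either lies in $N$ or equals $\delta_x$ for some $x\notin C_b$.

  Write $g=g_0+r$, where $g_0$ is the part of $g$ supported on
  $\{\delta_x\mid x\notin C_b\}$. Then $\pi(r)\in N$, and $\pi(g_0)$ vanishes
  on $C_b$. So $\pi(g)$ determines both $g_0$ and $\pi(r)$. The sum star
  identity and unfolding give, for every $n$,
  \begin{equation*}
    g^*=\sum_{l<n}(g_0^*r)^lg_0^*+(g_0^*r)^n(g_0^*r)^*g_0^*.
  \end{equation*}
  For $n=n(x)$, the image of the last term under $\pi$ vanishes at $x$. The
  images of the other terms depend only on $g_0$ and $\pi(r)$. This proves the
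  second claim.

  We can therefore define $\pi(g)^*=\pi(g^*)$ for $g\in J$. If $g,g'\in J$,
  then $g+g'$, $g^*g'$, $gg'$ and $g'g$ lie in $J$. So $\pi$ carries both
  Conway identities from $K^M$ to $K^C$. The last assertions follow
  from~\eqref{eq:diag} with $O=\{\delta_e\mid e\in E\}$, since
  $1+f(e)f(e)^*=f(e)^*$.
\end{proof}

\begin{corollary}\label{cor:conway}
  If $C$ is a finitely $2$-decomposable partial monoid or category, then $K^C$
  is a Conway semiring for every Conway semiring $K$, and its star extends
  that of $K$.
\end{corollary}

For a finitely $2$-decomposable partial semigroup $S$ without unit, one adjoins
a unit. Then $K^S$ becomes an ideal of a Conway semiring and is closed under
$f^+=f\cdot f^*$.

On M\"obius catoids our star is that of~\cite{CSW}. To see this, write
$f=f_0+r$, where $f_0$ is the part of $f$ on $E$. The Conway identities give
$f^*=f_0^*+f_0^*\cdot r\cdot f^*$, which is the recursion used there.

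\section{Examples}\label{sec:examples}

The following sources are not M\"obius, except in degenerate cases.

\begin{example}[Finite Monoids and Categories]
  Corollaries~\ref{cor:kleene} and~\ref{cor:conway} apply to every finite
  monoid and every finite category. The pairs over a finite set, with
  $(a,b)(b,c)=(a,c)$, yield the classical matrix algebras. Infinite examples
  are $(\mathbb{N},\max)$, the non-zero integers under multiplication, and
  preorders with finite intervals.\qed
\end{example}

\begin{example}[Overlapping Heaplets]
  Let $C$ consist of the finite partial functions from addresses to values.
  Let the product be the union whenever this is a function, without requiring
  disjoint domains. This is a finitely $2$-decomposable partial monoid in
  which every element is idempotent. Convolution is a weighted conjunction of
  assertions that may share memory. Both Kleene algebras and Conway semirings
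  lift.\qed
\end{example}

\begin{example}[Dense Intervals]
  Let $C$ consist of the closed bounded intervals of $\mathbb{Q}$ under
  fusion, so that convolution is the chop operation. Every interval other than
  a point has $\aleph_0$ splittings. By Theorem~\ref{thm:kleene}, $K^C$ is a
  Kleene algebra precisely when $K$ is $\aleph_0$-complete. Over $\mathbb{R}$,
  the exact requirement is $2^{\aleph_0}$-completeness.\qed
\end{example}

\section{Limits of Lifting}\label{sec:counter}

This section shows that Theorem~\ref{thm:conway} fails without a hypothesis on
branching. The target algebra is in the style of Conway's models separating the
identities of regular languages~\cite{Conway}.

Consider the monoid $\{t^n\mid n\ge0\}\cup\{\omega\}$ with $\omega$ absorbing.
Call a subset \emph{marked} if it contains $\omega$. Let $K_0$ consist of all
unmarked subsets, and of those marked subsets that contain all but finitely
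many $t^n$. Every non-empty member contains a power of $t$. Hence $K_0$ is a
commutative dioid under union and elementwise product. Let $L^*$ be
$\bigcup_nL^n$, with $\omega$ added if $t\in L$. This lies in $K_0$, and it is
marked if and only if $L$ meets $\{t,\omega\}$.

\begin{lemma}
  $K_0$ is a Conway semiring.
\end{lemma}
\begin{proof}
  Deleting $\omega$ preserves all operations and leads to ordinary languages,
  where the identities hold. It remains to compare marks.

  If $L$ meets $\{t,\omega\}$, then $(L+L')^*$ and $(L^*L')^*L^*$ are both
  marked. If it does not, then $L^*$ does not either, and $L^*L'$ meets
  $\{t,\omega\}$ exactly when $L'$ does. Both sides are then marked exactly in
  that case. By commutativity, the product star identity reduces to
  $X^*=1+XX^*$ for $X=LL'$. Here both sides are marked exactly when $X$ meets
  $\{t,\omega\}$.
\end{proof}

We write $t$ for $\{t\}$ and put $s=\{t^n\mid n\ge2\}$. Then $t^*$ is marked
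and $s^*$ is not. A power series is \emph{unmarked} if all its values are. The
unmarked series form a downward closed subsemiring.

\begin{example}[Failure of the Regular Representation]
  Let $M=\{1,z,o\}$ be the monoid with $z^2=1$ and $o$ absorbing. Put
  $f^\natural=\unit R_f^*$ as in Lemma~\ref{lem:finite}, and let $f=t\delta_z$
  and $g=t^2\delta_o$ over $K_0$. The matrix $R_{f+g}$ has a loop of weight
  $t+t^2$ at $o$, so $(f+g)^\natural(o)$ is marked by~\eqref{eq:tri}. However,
  \begin{equation*}
    f^\natural=(t^2)^*\delta_1+t(t^2)^*\delta_z,\qquad
    f^\natural\cdot g=s\delta_o,\qquad
    (s\delta_o)^\natural=\delta_1+ss^*\delta_o
  \end{equation*}
  are all unmarked. So $\natural$ violates the sum star identity, although
  $K_0^M$ is a Conway semiring by Corollary~\ref{cor:conway}.\qed
\end{example}

We now define the source algebra. Let $G=\{e,z\}$ and $G'=\{e',z'\}$ be
disjoint groups of order two, with identities $e$ and $e'$. Let
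$W=\{\iota,u,v\}\cup G\cup G'$, with unit $\iota$. For $x,y\neq\iota$, let $xy$
be the group product if $x$ and $y$ lie in the same group, let $vu=\{z,z'\}$,
and let $xy=W$ in all other cases.

Then $ux=W=xv$ for all $x\neq\iota$, so $Wx=W=xW$ for all $x\in W$. Also
$\{z,z'\}x=W=x\{z,z'\}$ for $x\neq\iota$, since $x$ does not lie in both
groups. Consequently, both bracketings of a product of three non-units equal
$W$, unless all three lie in one group. So $W$ is a catoid.

Extend it to $C_0=W\cup\{\iota',p,q\}$, with a second unit $\iota'$, by
\begin{equation*}
  xp=p\iota'=\{p\},\qquad qx=\iota'q=\{q\},\qquad pq=W,\qquad
  qp=\iota'\iota'=\{\iota'\}
\end{equation*}
for $x\in W$. All other new products are empty. Think of $p$ as an arrow from
$\iota$ to $\iota'$ and of $q$ as an arrow back. Products of composable arrows
are non-empty, and all hom-sets other than $W$ are singletons. Associativity
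therefore needs checking only for $xpq$, $pqx$ and $p\iota'q$ with $x\in W$. In
each case both bracketings give $W$. So $C_0$ is a catoid with ten elements.

\begin{theorem}\label{thm:counter}
  The dioid $K_0^{C_0}$ has no star that satisfies the Conway identities and
  $(a\unit)^*=a^*\unit$ for all $a\in K_0$.
\end{theorem}
\begin{proof}
  Suppose it has one. We identify elements and subsets of $C_0$ with their
  indicator functions, and call $f$ \emph{small} if $f^*$ is unmarked. The
  Conway identities yield three rules.
  \begin{enumerate}
  \item If $f\le g$ and $g$ is small, then so is $f$, because
    $g^*=(f^*g)^*f^*\ge f^*$.
  \item If $f$ and $g$ are unmarked and $gf$ is small, then so is $fg$.
  \item If $f$ and $f^*g$ are small, then so is $f+g$.
  \end{enumerate}

  First, $f=tz$ and $g=tz'$ are small. For every $n$ we have
  $f^*=\sum_{l<n}t^lz^l+t^nz^nf^*$. So for $l\geq1$ we have $t^l\in f^*(x)$ if
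  and only if $x\in z^l$. The powers of $z$ alternate between $z$ and $e$.
  Each $f^*(x)$ thus omits infinitely many powers of $t$, and is unmarked by
  the definition of $K_0$. The same holds for $g$.

  Second, every series below $sW$ is small. Indeed $s\unit$ is small by
  assumption, so $(sq)p=s\iota'$ is small by (a), and $p(sq)=sW$ is small by
  (b). Now apply (a).

  Third, $f+g$ is small. Write $f^*g=g+r$ with $r=ff^*g$. The series $r$ and
  $g^*r=r+gg^*r$ are unmarked and vanish outside $W$, and their values contain
  neither $t^0$ nor $t$. So $g^*r\le sW$ is small. By (c), $g+r=f^*g$ is
  small. By (c) again, so is $f+g$.

  Now $f+g=(tv)u$, so $u(tv)=tW$ is small by (b). Hence $t\iota$ is small by
  (a). Since $tW=p(tq)$, rule (b) shows that $(tq)p=t\iota'$ is small too. As
  $\iota\iota'=\emptyset$, we have $(t\iota)^*\,t\iota'=t\iota'$. So
  $t\unit=t\iota+t\iota'$ is small by (c). This contradicts
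  $(t\unit)^*=t^*\unit$, because $t^*$ is marked.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A Kleene star lifts whenever the convolution dioid exists, so neither
completeness nor a notion of length is needed for iteration. The two Conway
identities also lift without such assumptions, along all finitely
$2$-decomposable partial monoids and categories, but by a different
construction. For multi-valued products they lift under bounded branching and
can fail otherwise.

Theorem~\ref{thm:kleene} is an exact characterisation, whereas
Theorem~\ref{thm:conway} gives only a sufficient condition. We have not
determined the precise class of catoids along which all Conway semirings lift.
In particular, it remains open whether a finite catoid belongs to it whenever
its convolution is associative over $\mathbb{N}$.

\end{document}
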